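\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\bd}{bd}

\title[Ramsey growth by counting dimensions]{Ramsey growth in polynomially bounded $o$-minimal structures by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chernikov, Starchenko and Thomas that relations on $\RR$ definable in a polynomially bounded $o$-minimal expansion of the real field satisfy a double exponential Ramsey bound, uniformly in parameters. Uniform definability of types is replaced by a dimension count on boundaries. The only results quoted are cell decomposition, the basic properties of dimension, and the Erd\H{o}s--Szekeres theorem on monotone subsequences.
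\end{abstract}

\maketitle

\section{Introduction}

Let $E\subseteq \RR^k$ be a relation. A sequence $(a_1,\dots,a_n)$ of real numbers is \emph{$E$-indiscernible} if the truth value of $E(a_{i_1},\dots,a_{i_k})$ is the same for all $i_1<\dots<i_k$. By Ramsey's theorem there is a least number $R_E(n)$ such that every sequence of that length has an $E$-indiscernible subsequence of length $n$. For arbitrary $E$, the function $R_E$ can grow like an exponential tower whose height increases with $k$. This remains true for semialgebraic relations on $\RR^d$ if $d$ may depend on $k$ \cite{CFPSS}. On the line, Bukh and Matou\v{s}ek found that the arity does not affect the height.

\begin{fact}[{\cite[Proposition 1.6]{BM}}]\label{fac:BM}
If $E\subseteq\RR^k$ is semialgebraic, then $R_E(n)\le 2^{2^{cn}}$ for a constant $c=c(E)$.
\end{fact}

Bounding the degrees of the defining polynomials, rather than the dimension, also bounds the height \cite{JT,AT}. Chernikov, Starchenko and Thomas \cite{CST} extended Fact \ref{fac:BM} in another direction, to a larger class of relations and with a constant that is uniform in definable families.

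\begin{defn}
Let $\CR$ be an expansion of the real field. ``Definable'' means definable in $\CR$ with parameters.
\begin{enumerate}
\item $\CR$ is \emph{$o$-minimal} if its definable subsets of $\RR$ are the finite unions of points and intervals. It is \emph{polynomially bounded} if each definable $g\colon\RR\to\RR$ is eventually bounded in absolute value by a power of $x$.
\item Let $\varphi(x_1,\dots,x_k;z)$ be a formula, possibly with parameters, in which each $x_i$ is a single variable. For $b\in\RR^{|z|}$ let $E_b\subseteq\RR^k$ be the set defined by $\varphi(x;b)$, and put $R^*_\varphi(n):=\max_b R_{E_b}(n)$. We also write ``$\varphi(x;b)$-indiscernible'' for ``$E_b$-indiscernible''.
\end{enumerate}
\end{defn}

\begin{thm}[{\cite[Theorems 1.12 and 3.9]{CST}}]\label{thm:main}
Suppose that $\CR$ is $o$-minimal and polynomially bounded. For each formula $\varphi(x_1,\dots,x_k;z)$ as above there is a constant $c=c(\varphi)$ such that
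\[ R^*_\varphi(n)\le 2^{2^{cn}}\quad\text{for all } n\ge k. \]
\end{thm}

The proof in \cite{CST} handles the parameters $z$ through uniform definability of types over finite sets \cite{JL,CS}. It passes to a saturated model, where it uses Skolem functions, Morley sequences of an invariant type, and the invariance of polynomial boundedness under elementary equivalence. It returns to $\RR$ by compactness, and then quotes a combinatorial proposition from \cite{BM}.

In this paper we prove Theorem \ref{thm:main} directly in $\RR$, using none of these tools. The main point is the following. Cut a rapidly growing sequence into $m+1$ blocks, where $m=|z|$. If no block is $E_b$-indiscernible, then each block gives a point on the boundary of $E_b$, by convexity. But the $(m+1)$-tuples of points lying on a common member of an $m$-parameter family of hypersurfaces form a set of positive codimension, and such a set contains no rapidly growing tuple. We also include a short proof of the combinatorial proposition, so that no result of \cite{BM} or \cite{CST} is assumed.

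We keep the overall plan of \cite{BM,CST}, which is to reduce to rapidly growing sequences by the maps $t\mapsto A+Bt^{\pm1}$. Bukh and Matou\v{s}ek credit this reduction to the thesis of Rosenthal. Lemma \ref{lem:thin} is a geometric counterpart of \cite[Lemma 3.6]{CST}; see \cite{FM} for related work on fast sequences in $o$-minimal structures. Proposition \ref{prop:blocks} takes the place of \cite[Lemma 3.1 and Corollary 3.7]{CST}. Its statement is in the spirit of Shelah's shrinking of indiscernibles and of the bounds on dp-rank in \cite{KOU}, and its proof is the main novelty here. Proposition \ref{prop:embed} is \cite[Proposition 2.4]{BM} for sets, with different constants. The idea of applying an additive lemma twice, the second time to logarithms, is also from \cite{BM}. Our proof of that lemma is a real version of the nested balls argument in \cite[Section 5]{CST}.

\section{Preliminaries on $o$-minimality}

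For the rest of the paper $\CR$ is a polynomially bounded $o$-minimal expansion of the real field, and logarithms are to base $2$.

The \emph{cells} in $\RR$ are the points and the open intervals. The cells in $\RR^{r+1}$ are the graphs of continuous definable functions $f\colon C\to\RR$ and the bands
\[ \{(t,s): t\in C,\ f_1(t)<s<f_2(t)\}, \]
where $C\subseteq\RR^r$ is a cell and $f_1<f_2$ are continuous definable functions on $C$ (we allow $f_1=-\infty$ and $f_2=+\infty$). A \emph{decomposition} of $\RR^r$ is a finite partition into cells whose projections, if $r>1$, form a decomposition of $\RR^{r-1}$.

\begin{fact}[{\cite[Chapter 3, (2.11)]{vdD}}]\label{fac:cells}
Every definable subset of $\RR^r$ is a union of cells of some decomposition of $\RR^r$.
\end{fact}

We write $\bd X$ for the topological boundary of $X$, and set $\dim\emptyset=-\infty$.

\begin{fact}[{\cite[Chapter 4, \S1]{vdD}}]\label{fac:dim}
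Let $X\subseteq\RR^r$, $Y\subseteq \RR^s$ and $W\subseteq\RR^m\times\RR^r$ be definable.
\begin{enumerate}
\item $\dim X<r$ if and only if $X$ has empty interior.
\item $\dim\bd X<r$.
\item $\dim(X\times Y)=\dim X+\dim Y$, and projections do not increase dimension.
\item If every fibre of $W$ over $\RR^m$ has dimension at most $d$, then $\dim W\le m+d$.
\end{enumerate}
\end{fact}

We need one result from combinatorics.

\begin{fact}[Erd\H{o}s--Szekeres \cite{ES}]\label{fac:ES}
A sequence of $N^2$ distinct real numbers has a monotone subsequence of length $N$.
\end{fact}

\section{The double exponential bound}

\subsection{Indiscernibility of growing sequences}

\begin{defn}[{\cite[Definition 2.1]{BM}}]
Let $h\ge2$ be an integer. Put
\[ G^r_h:=\{t\in\RR^r : t_1\ge h \text{ and } t_{i+1}\ge t_i^h \text{ for } 1\le i<r\}. \]
The elements of $G_h^r$ are called \emph{$h$-growing} sequences.
\end{defn}

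Such sequences are increasing, and their subsequences are again $h$-growing. The set $G^r_h$ is closed and semialgebraic, has non-empty interior, and shrinks as $h$ increases. It is also \emph{convex}, because $x\mapsto x^h$ is convex on $[0,\infty)$.

\begin{lem}\label{lem:thin}
If $Z\subseteq\RR^r$ is definable and $\dim Z<r$, then $Z\cap G^r_h=\emptyset$ for all sufficiently large $h$.
\end{lem}

\begin{proof}
We show by induction on $r$ that every decomposition of $\RR^r$ has a cell containing $G^r_h$ for some $h$. This suffices: if $Z$ is a union of cells of the decomposition, then that cell, having non-empty interior, is not one of them.

For $r=1$, take the cell that is unbounded above. Given a decomposition of $\RR^{r+1}$, choose by induction a cell $C$ of its projection and an $h$ with $G^r_h\subseteq C$. If $C\times\RR$ is a cell of the decomposition, we are done. Otherwise the top cell over $C$ is $D=\{(t,s): t\in C,\ s>f(t)\}$ for some continuous definable $f\colon C\to\RR$. For all large $x$ we can define
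\[ g(x):=\max\{f(t): t\in G^r_h,\ t_r\le x\}, \]
since $t$ ranges over a non-empty compact subset of $C$. The function $g$ is definable. By polynomial boundedness there is an integer $h'\ge h$ such that $g(x)$ is defined and less than $x^{h'}$ for all $x\ge h'$. If $(t,s)\in G^{r+1}_{h'}$, then $t\in G^r_h$ and
\[ f(t)\le g(t_r)<t_r^{h'}\le s. \]
Hence $G^{r+1}_{h'}\subseteq D$.
\end{proof}

\begin{prop}\label{prop:blocks}
Let $\psi(x_1,\dots,x_k;z)$ be a formula with $|z|=m$. The following holds for all sufficiently large $h$. If $b\in\RR^m$ and an $h$-growing sequence is cut into $m+1$ consecutive blocks of length at least $k$, then one of the blocks is $\psi(x;b)$-indiscernible.
\end{prop}

\begin{proof}
Let $E_b\subseteq\RR^k$ be the set defined by $\psi(x;b)$, and consider the definable set
\[ W:=\{(b,w_0,\dots,w_m)\in\RR^m\times(\RR^k)^{m+1} : w_0,\dots,w_m\in\bd E_b\}. \]
Its fibre over $b$ is $(\bd E_b)^{m+1}$. So, by Fact \ref{fac:dim}, its projection $Z$ to $(\RR^k)^{m+1}$ satisfies
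\[ \dim Z\le\dim W\le m+(m+1)(k-1)<(m+1)k. \]
By Lemma \ref{lem:thin}, $Z$ contains no $h$-growing sequence once $h$ is large enough.

Fix such an $h$, and suppose that none of the blocks, numbered $0,\dots,m$, is $E_b$-indiscernible. Then block $j$ has subsequences $u_j,v_j\in G^k_h$ with $u_j\in E_b$ and $v_j\notin E_b$. The segment from $u_j$ to $v_j$ contains a point $w_j\in\bd E_b$, and $w_j\in G^k_h$ by convexity. Moreover, all coordinates of $w_j$ lie between the first term $p_j$ and the last term $q_j$ of block $j$. As $p_{j+1}\ge q_j^h$ for $j<m$, the concatenation $(w_0,\dots,w_m)$ is $h$-growing. But it belongs to $Z$, a contradiction.
\end{proof}

\subsection{Finding growing sequences}

In this subsection $h\ge2$ and $n\ge1$ are integers and $X\subseteq\RR$ is finite.

\begin{lem}\label{lem:subdiv}
If $|X|\ge(2h)^{2n}$, then there are $a\in X$, a sign $\sigma\in\{1,-1\}$ and positive reals $d_1,\dots,d_n$ with $d_{i+1}\ge hd_i$ for $i<n$, such that $a+\sigma d_i\in X$ for all $i$.
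\end{lem}

\begin{proof}
Put $X_0:=X$. Given $X_i$, of diameter $\ell_i$, cut its convex hull into $2h$ closed intervals of equal length, and let $X_{i+1}$ be the largest of the intersections of $X_i$ with these intervals. Then $\ell_{i+1}\le\ell_i/(2h)$ and $|X_i|\ge(2h)^{2n-i}$. In particular $\ell_i>0$ for $i<2n$, and we can pick $a\in X_{2n}$.

Let $x_i$ be a point of $X_i$ farthest from $a$. As $a\in X_i$, we have $\ell_i/2\le|x_i-a|\le\ell_i$, and so
\[ h\,|x_{i+1}-a|\le h\ell_{i+1}\le\ell_i/2\le|x_i-a|. \]
Among $x_0,\dots,x_{2n-1}$, all different from $a$, some $n$ lie on the same side of $a$. Let $d_1<\dots<d_n$ be their distances from $a$.
\end{proof}

\begin{prop}\label{prop:embed}
Let $L=(2h)^{2n}$. If $|X|\ge(2h)^{2L}$, then there are reals $A$ and $B\ne0$, a sign $\eps\in\{1,-1\}$ and an $h$-growing sequence $(t_1,\dots,t_n)$ such that $A+Bt_i^{\eps}\in X$ for all $i$.
\end{prop}

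\begin{proof}
Lemma \ref{lem:subdiv} gives points $A+\sigma d_1,\dots,A+\sigma d_L$ of $X$ such that any two elements of $Y:=\{\log d_1,\dots,\log d_L\}$ differ by at least $\log h$. Applied to $Y$, it gives $y\in Y$ and points $y+\eps e_1,\dots,y+\eps e_n$ of $Y$ with $e_1>0$ and $e_{i+1}\ge he_i$. Since $e_1$ is a distance between two points of $Y$, we have $e_1\ge\log h$. Thus the numbers $t_i:=2^{e_i}$ form an $h$-growing sequence, and $A+\sigma2^y\,t_i^{\eps}\in X$ for all $i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $m=|z|$. For $\eps\in\{1,-1\}$ consider the formulas
\begin{align*}
\varphi_\eps(x_1,\dots,x_k;y_1,y_2,z)&:=\varphi(y_1+y_2x_1^\eps,\dots,y_1+y_2x_k^\eps;z),\\
\varphi'_\eps(x_1,\dots,x_k;y_1,y_2,z)&:=\varphi(y_1+y_2x_k^\eps,\dots,y_1+y_2x_1^\eps;z),
\end{align*}
where $0^{-1}:=0$. Each has $m+2$ parameter variables. Fix an $h$ for which Proposition \ref{prop:blocks} holds for all four formulas; it depends only on $\varphi$. Given $n\ge k$, put
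\[ L:=(2h)^{2(m+3)n},\qquad N:=(2h)^{2L}. \]
We claim that $R^*_\varphi(n)\le nN^2$.

Let $b\in\RR^m$ and let $\vec a$ be a sequence of length $nN^2$. Constant sequences are indiscernible, so we may assume that no value occurs $n$ times in $\vec a$. Then $\vec a$ takes at least $N^2$ distinct values, and by Fact \ref{fac:ES} it has a strictly monotone subsequence of length $N$. By Proposition \ref{prop:embed}, the terms of this subsequence include numbers
\[ s_i=A+Bt_i^\eps,\qquad 1\le i\le(m+3)n, \]
where $B\neq0$ and $(t_i)$ is $h$-growing. The sequence $(s_i)$ is strictly monotone too, so either it or its reverse is a subsequence of $\vec a$. Let $\psi$ be $\varphi_\eps$ in the first case and $\varphi'_\eps$ in the second. Cut $(t_i)$ into $m+3$ consecutive blocks of length $n$. By Proposition \ref{prop:blocks}, one of them is $\psi(x;A,B,b)$-indiscernible. The corresponding terms $s_i$, in the order in which they occur in $\vec a$, form a $\varphi(x;b)$-indiscernible subsequence of length $n$. This proves the claim.

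Finally, $\log(nN^2)=\log n+4L\log(2h)\le5hL\le L^2$. Hence $R^*_\varphi(n)\le 2^{2^{cn}}$ with $c=4(m+3)\log(2h)$. \qed

\begin{rem}
Polynomial boundedness was used only to bound the one-variable function $g$ in Lemma \ref{lem:thin}. The number of blocks in Proposition \ref{prop:blocks} does not depend on the arity $k$, and it is optimal: $m$ blocks do not suffice for the formula $x_1=z_1\vee\dots\vee x_1=z_m$, as one sees by choosing one parameter from each block.
\end{rem}

\end{document}
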